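# The relativistic energy shift of heavy Dirac atoms and molecules to order $Z^{5/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the difference between the no-pair Dirac and the Schrödinger ground state energies of a heavy atom, positive ion or molecule, up to $o(Z^{5/3})$. The result holds for all subcritical couplings, in the Furry picture and in mean-field pictures. It gives the third term of the energy of a Dirac atom and the Scott correction for Dirac molecules.

## 1. Introduction

### The model

Fix distinct points $y_1,\dots,y_M\in\mathbb R^3$ and numbers $z_m>0$ with $\sum z_m=1$. The nuclei have charges $Z_m=z_mZ$ and positions $Z^{-1/3}y_m$. There are $N$ electrons, and $c$ is the speed of light. We let $Z\to\infty$ with
$$\kappa=Z/c\ \text{ fixed},\qquad \kappa_*:=\max_m\kappa z_m<1,\qquad N/Z\to\nu\in(0,1].$$
Put
$$H^{\rm nuc}=-ic\,\alpha\cdot\nabla+c^2(\beta-1)-\sum_m\frac{Z_m}{|x-Z^{-1/3}y_m|},\qquad \Lambda_A=1(H^{\rm nuc}+A>-c^2).$$
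We call a family $A=A_Z$ of bounded, self-adjoint, $H^{\rm nuc}$-compact operators *admissible* if
$$\|A\|=O(Z^{4/3}),\qquad \|[A,\Lambda_0]\|=o(Z^{4/3}).$$
The choice $A=0$ is the Furry picture. The Thomas–Fermi screening potential is admissible. So is the Hartree–Fock field of any density matrix $0\le\gamma\le1$ with $\operatorname{Tr}\gamma=O(Z)$ and $\operatorname{Tr}(-\Delta\gamma)=O(Z^{7/3})$; see Section 5.

The no-pair energy $E_A$ is the infimum of the form
$$\sum_{j}H^{\rm nuc}_j+\sum_{i<j}|x_i-x_j|^{-1}$$
over normalized $H^{1/2}$ functions in $\bigwedge^N\operatorname{Ran}\Lambda_A$. Let $E_S$ be the ground state energy with kinetic energy $-\Delta/2$ and two spin states.

### Previous results

Cassanas and Siedentop [CS] showed that Thomas–Fermi theory gives the leading term for the Brown–Ravenhall no-pair atom. The $Z^2$ (Scott) term is known for atoms in three Dirac models:

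- the Brown–Ravenhall picture, by Frank, Siedentop and Warzel [FSW];
- the Furry picture, by Handrek and Siedentop [HS];
- reduced Dirac–Fock theory, by Fournais, Lewin and Triay [FLT].

Meng and Siedentop [MS] showed that no picture in a large class exceeds the Furry energy by more than $o(Z^2)$. All these results concern one nucleus and stop at the Scott term. It is remarked in [FLT] that, for the Furry projection, "discrepancies could re-appear in the next order term".

More is known for the scalar kinetic energy $\sqrt{c^2p^2+c^4}-c^2$, which requires $Z_m/c\le2/\pi$ and has a different Scott term. Solovej, Sørensen and Spitzer [SSS] proved the Scott correction for molecules in that model. Ivrii [I] obtained its $Z^{5/3}$ term for atoms, and for nuclei at distances $\gg Z^{-1/3}$. See [FMS] for a survey.

### Results

The Dirac hydrogen levels are
$$\epsilon_{n,k}(\kappa)=\kappa^{-2}\Big[\Big(1+\frac{\kappa^2}{(n-|k|+\sqrt{k^2-\kappa^2})^2}\Big)^{-1/2}-1\Big],$$
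where $n\ge1$, $-n\le k<n$ and $k\ne0$. Their multiplicity is $2|k|$. Set
$$s(\kappa)=\sum_{n,k}2|k|\Big(-\frac1{2n^2}-\epsilon_{n,k}(\kappa)\Big).$$
Let $V_m=z_m/|x-y_m|$ and $V_{\rm nuc}=\sum V_m$. Let $\varrho_{\rm TF}$ be the Thomas–Fermi minimizer of mass $\nu$ for $V_{\rm nuc}$, with energy $e_{\rm TF}$. By [LS], there is $\mu\ge0$ with
$$\varrho_{\rm TF}=\tfrac1{3\pi^2}\big(2(V_{\rm TF}-\mu)\big)_+^{3/2},\qquad V_{\rm TF}=V_{\rm nuc}-W_{\rm TF},\qquad W_{\rm TF}=\varrho_{\rm TF}*|x|^{-1}.$$
Define the absolutely convergent integral
$$\mathcal R=\frac{\sqrt2}{7\pi^2}\int_{\mathbb R^3}\Big(\sum_mV_m^{7/2}-(V_{\rm TF}-\mu)_+^{7/2}\Big)dx .$$

**Main Theorem.** *For every admissible $A$,*
$$E_A-E_S=-\sum_mZ_m^2\,s(Z_m/c)+\kappa^2\mathcal R\,Z^{5/3}+o(Z^{5/3}).$$

Insert the known expansions of $E_S$, from [FS] for atoms and [IS, SS] for molecules. This gives the following.

**Corollary.** *Let $N=Z$ and let $A$ be admissible.*

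*(i) For an atom, with $c_{\rm DS}=\frac{11}{12}(3/\pi)^{1/3}\int\varrho_{\rm TF}^{4/3}$,*
$$E_A=e_{\rm TF}Z^{7/3}+\big(\tfrac12-s(\kappa)\big)Z^2+\big(\kappa^2\mathcal R-c_{\rm DS}\big)Z^{5/3}+o(Z^{5/3}).$$

*(ii) For a molecule,*
$$E_A=e_{\rm TF}Z^{7/3}+\sum_m\big(\tfrac12-s(Z_m/c)\big)Z_m^2+o(Z^2).$$

To my knowledge the theorem and both parts of the corollary are new. In particular, the Furry and mean-field pictures agree at order $Z^{5/3}$. The Brown–Ravenhall projection and the critical case $\kappa_*=1$ are not treated.

For a neutral atom with Thomas–Fermi function $F$, two integrations by parts give
$$\mathcal R=3(3\pi/4)^{-4/3}\Big(F'(0)^2+\int_0^\infty (F')^3\Big).$$
This is the coefficient $2.0750\ldots$ predicted in the physics literature [E]; see also [DP].

### Method

Following [CS], we reduce to the nonrelativistic problem. Our main object is the Coulomb energy of the lower component; a similar quantity appears in [CS] as an error term. The relativistic shift is exactly an integral over $c^{-2}$ of lower-component energies (Lemma 6). A trace inequality (Proposition 4) controls these energies to the right order under arbitrary bounded, non-radial screening. As in [FSW, HS], we compute only energy differences. For this reason leading-order Weyl asymptotics suffice.

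## 2. Preliminaries

Put $h=Z^{-1/3}$. From now on lengths are measured in units of $Z^{-1/3}$ and energies in units of $Z^{4/3}$. Then $p=-ih\nabla$, the repulsion is $h^3|x_i-x_j|^{-1}$, and the speed of light is $c_0=(\kappa h)^{-1}$. We must prove
$$E_A-E_S=\Delta_*+o(h^{-1}),\qquad \Delta_*:=-h^{-2}\sum_mz_m^2s(\kappa z_m)+\kappa^2\mathcal Rh^{-1}.\tag{1}$$

Write $H[V]=c\,\alpha\cdot p+c^2(\beta-1)-V$. Put $V_0=0$ and $H_m=H[V_m]$ for $0\le m\le M$. For real $W\in C_0(\mathbb R^3)$ with $\|W\|_\infty\lesssim1$, put
$$V=V_{\rm nuc}-W,\qquad H=H[V],\qquad S=p^2/2-V .$$
In Sections 2–4, $h$ is small and $c\ge c_0$ is arbitrary. Estimates and limits are uniform in $c$ unless stated otherwise.

For $\psi=(\varphi,\chi)$ put $\xi=\Xi\psi=c\chi$, and let $\iota\varphi=(\varphi,0)$. On operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. We abbreviate
$$n_\varepsilon=h^{-3}\varepsilon^{-3/2}.$$

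We use the following known facts.

**(F1)** [ELS, Theorem 1] $H$ is self-adjoint on $\{\psi\in H^{1/2}:H\psi\in L^2\}$. Its essential spectrum is $(-\infty,-2c^2]\cup[0,\infty)$. The same holds for $H_m$.

**(F2)** [T, Chapters 6, 7] For $m\ge1$ the eigenvalues of $H_m$ are $z_m^2h^{-2}\epsilon_{n,k}(z_m/(ch))$. Hence they are at least $-\min(h^{-2},\kappa_*^2c^2)$, and $O(n_\varepsilon)$ of them lie below $-\varepsilon$. As $c\to\infty$ at fixed $h$, $(H-i)^{-1}\to\iota(S-i)^{-1}\iota^*$ in norm.

**(F3)** [MM] $|H_0+c^2|\le C|H_m+c^2|$, where $C$ depends only on $z_m/(ch)<1$.

**(F4)** [F, Theorem 1 and §4.1] If $V$ is fixed, $(V+E)_+\in L^{3/2}\cap L^{5/2}$ and $b\in L^\infty$, then
$$h^3\operatorname{Tr}\,b\,1(S<E)\to\tfrac1{3\pi^2}\int b\,\big(2(V+E)\big)_+^{3/2}.$$
The corresponding Weyl law holds for $\operatorname{Tr}(S-E)_-$.

**(F5)** [LSe] Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ holds. For $0\le\gamma\le1$ with density $\rho_\gamma$, we have $\operatorname{Tr}|\nabla|^l\gamma\gtrsim\int\rho_\gamma^{1+l/3}$ for $l=1,2$.

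Fix smooth $\theta_0,\dots,\theta_M\ge0$ with $\sum\theta_m^2=1$. For $m\ge1$ we require that $\theta_m=1$ near $y_m$ and that the supports are compact and disjoint.

Since $\|[H,\theta_m^2]\|\lesssim ch$, we have $\|(|H_m|+c^2)\theta_m^2\psi\|\lesssim\|(|H|+c^2)\psi\|$. Interpolation and (F3) give
$$|\nabla|\lesssim|H|+h^{-2}\qquad\text{for }c=c_0.\tag2$$
The same argument and Hardy's inequality show that $\mathcal D(|H|^{1/2})=H^{1/2}$ for each $c\ge c_0$.

In the next two lemmas, $H'=H[V']$ and $H''=H[V'']$ are any of $H,H_0,\dots,H_M$.

**Lemma 1.** *Let $\psi\in\mathcal D(H')$. If $b$ is real, bounded, Lipschitz and vanishes near the singularities of $V'$, then*
$$2\int b|\xi|^2=\operatorname{Re}\langle\beta\psi,b(V'+H')\psi\rangle+O\Big(h\int|\nabla b||\varphi||\xi|\Big).\tag3$$
*If $0\le\zeta\le1$ is such a function and $|V'|\lesssim h^{-2}$ on its support, then*
$$\|\zeta\xi\|^2+\|p\zeta\psi\|^2\lesssim\langle\psi,(\zeta^2|V'|+h^2|\nabla\zeta|^2)\psi\rangle+\|\zeta\psi\|\|\zeta H'\psi\|+h^2\|\zeta H'\psi\|^2.\tag4$$

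*Proof.* If $H'\psi=(F_1,F_2)$, then
$$\sigma\cdot p\,\xi=V'\varphi+F_1,\qquad \sigma\cdot p\,\varphi=2\xi+c^{-1}(V'\chi+F_2).$$
Pairing the second equation with $b\xi$ and integrating by parts gives (3). Take $b=\zeta^2$ to bound $\zeta\xi$. To bound $p\zeta\psi$, use $\alpha\cdot p\,\psi=c^{-1}(H'+V')\psi+(0,2\xi)$ and $c^{-1}\lesssim h$. ∎

To localize uniformly in $c$, we use cutoffs that respect the approximate relation $\chi\approx\sigma\cdot p\,\varphi/(2c)$, known in quantum chemistry as kinetic balance.

**Lemma 2.** *Let $\theta$ be smooth and real, with $\nabla\theta$ compactly supported away from the nuclei. Suppose $V'-V''$ is bounded on $\operatorname{supp}\theta$. Put $\Theta=-ih\sigma\cdot\nabla\theta$ and*
$$J_\theta\psi=\big(\theta\varphi,\ \theta\chi+\Theta\varphi/(2c)\big).$$
*Then $\|J_\theta-\theta\|\lesssim h^2$ and $H''J_\theta-J_\theta H'=(V'-V'')J_\theta+K$, where*
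$$\|K\psi\|\lesssim h\|\psi\|+h\|\psi\|^{1/2}\|H'\psi\|^{1/2}+h^2\|H'\psi\|\lesssim\|\psi\|+h^2\|H'\psi\|.\tag5$$
*If $1\le\varepsilon\lesssim h^{-2}$, $f$ is supported in $|E|\lesssim\varepsilon$, and $|f^{(l)}|\lesssim_l\varepsilon^{-l}$ for all $l\ge0$, then*
$$\|J_\theta f(H')-f(H'')J_\theta\|\lesssim\varepsilon^{-1}.\tag6$$

*Proof.* Direct calculation gives
$$K\psi=[H_0,J_\theta]\psi=\big(\Theta\xi+\tfrac12\sigma\cdot p(\Theta\varphi),\ -\tfrac12\Theta\,\sigma\cdot p\,\chi\big).$$
So (4) implies (5). For $|z|\lesssim h^{-2}$ it follows that
$$\|J_\theta(H'-z)^{-1}-(H''-z)^{-1}J_\theta\|\lesssim|\operatorname{Im}z|^{-2}.$$
The Helffer–Sjöstrand formula gives (6). ∎

Write $J_m=J_{\theta_m}$. Let $\lambda_1(H)\le\lambda_2(H)\le\cdots$ be the eigenvalues in $(-c^2,0)$, continued by zeros if there are finitely many. Let $\psi_j$ be corresponding orthonormal eigenfunctions, and put $\xi_j=\Xi\psi_j$. Define $\lambda_j(S)$ likewise from all negative eigenvalues of $S$. Put $\Sigma_N=\sum_{j\le N}\lambda_j$.

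**Lemma 3.** *$H$ has no spectrum in $[-\frac32c^2,\,-\min(h^{-2},\kappa_*^2c^2)-C]$. There is $C_1$ such that $\#\{j:\lambda_j\le-\varepsilon\}\lesssim n_\varepsilon$ for $\varepsilon\ge C_1$. In particular $|\lambda_j|\lesssim1+h^{-2}j^{-2/3}$.*

*Proof.* We have $\sum_m\|J_m\psi\|^2=(1+O(h^2))\|\psi\|^2$. Apply (5) to approximate eigenvectors. It shows that each $E\in\operatorname{spec}H$ lies within $C(1+h^2|E|)$ of $\bigcup_m\operatorname{spec}H_m$. With (F2), this gives the gap.

If $\lambda_j\le-\varepsilon$, then $\|(H_m-\lambda_j)J_m\psi_j\|\lesssim1$. Hence, for $\varepsilon\ge C_1$,
$$\sum_m\|1(-c^2<H_m\le-\varepsilon/2)J_m\psi_j\|^2\ge\tfrac12.$$
Sum over $j$, and use Bessel's inequality and (F2). ∎

## 3. A trace inequality for the lower component

In Proposition 4 and its proof only, $\kappa$ is any number in $(0,\kappa_*]$, $\Xi\psi=\chi/\kappa$, and
$$\mathfrak h=-i\kappa^{-1}\alpha\cdot\nabla+\kappa^{-2}(\beta-1)-|x|^{-1}.$$

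**Proposition 4.** *For all $R,\varepsilon>0$ and every finite rank operator $T$ with range in $\mathcal D(\mathfrak h)$,*
$$\||x|^{-1/2}\Xi T\|_2^2\lesssim\|\mathfrak hT\|_2^2+R^{-2}\|T\|_2^2+R^{1/2}\varepsilon^{-1}\|(\mathfrak h+i\varepsilon)T\|^2 .$$
*The constant depends only on $\kappa_*$. The last norm is the operator norm.*

*Proof.* The operator $\mathfrak h$ is the direct sum of radial operators $\mathfrak h_k$ on $L^2(\mathbb R_+;\mathbb C^2)$. Each $k\in\mathbb Z\setminus\{0\}$ occurs $2|k|$ times. For $u=(f,\kappa g)$, the equation $\mathfrak h_ku=F$ reads
$$f'=-\frac kxf+\Big(2+\frac{\kappa^2}x\Big)g+\kappa F_2,\qquad g'=\frac kxg-\frac fx-F_1.\tag7$$
The coefficients are real, so we may take $u$ real.

By (F1) and Kato's inequality, $\int|u|^2/x$ is controlled by the graph norm. Hence $(|u|^2)'$ is integrable, $u(0)=0$, and
$$\sup|u|\le C_{k,\kappa}\|(\mathfrak h_k+i)u\|.\tag8$$
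From (7),
$$(fg)'=(2+\kappa^2/x)g^2-f^2/x+\kappa gF_2-fF_1.$$
Integrating against a bounded Lipschitz weight $w\ge0$ that vanishes near $0$ gives
$$\int wg^2\le\int\Big(\frac wx+\frac{w'^2}{4w}\Big)f^2+\int w|u||F|.\tag9$$

*Step 1. We show that*
$$\int g^2/x\lesssim\|F\|^2+\|(x+k^2)^{-1}u\|^2.\tag{10}$$

Put $a=(1-\kappa_*)/8$. Use (9) with $w=\zeta^2/x$, where $\zeta$ increases linearly from $0$ to $1$ on $[ak^2/2,ak^2]$. This bounds the part of the integral over $x>ak^2$.

Let $\theta$ decrease linearly from $1$ to $0$ on $[ak^2,2ak^2]$. Put $X^2=\int\theta^2|u|^2/x$ and $Y^2=\int\theta^2g^2/x$. By (7),
$$\tfrac12(\kappa^2g^2-f^2)'=\frac{k|u|^2-2\kappa^2fg}x-2fg-\kappa^2gF_1-\kappa fF_2,$$
$$\tfrac12(g^2)'=\frac{kg^2-fg}x-gF_1 .$$
Integrate both identities against $\theta^2\operatorname{sgn}k$. Use $2\kappa^2|fg|\le\kappa|u|^2$, and $x\le2ak^2\le k^2$ on $\operatorname{supp}\theta$. The Schwarz inequality yields
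$$(1-\kappa_*)X\le4a|k|Y+\|F\|+\|\theta'u\|,\qquad Y\le X/|k|+\|F\|+\|\theta'g\|.$$
Thus $Y\lesssim\|F\|+\|\theta'u\|+\|\theta'g\|$. Since $|\theta'|\lesssim(x+k^2)^{-1}$ and $\|\theta'g\|^2\lesssim\int_{x>ak^2}g^2/x$, we obtain (10).

*Step 2. Let $r\ge C_0k^2$ with $C_0$ large, and let $0<\eta\le1/(100r)$. Put $q=f^2+2xg^2$. We show that*
$$q(r)\lesssim\eta r^{1/2}\|u\|^2\qquad\text{for }u\in\operatorname{Ran}1(|\mathfrak h_k|\le\eta).\tag{11}$$

Set $e=f^2+(2x+\kappa^2)g^2-(2k+\frac12)fg$. For $x\ge C_0k^2$ we have $|e-q|\lesssim|k|x^{-1/2}q$, so $e\asymp q$. By (7),
$$e'=\frac{q-\kappa^2g^2}{2x}+O(x^{1/2}q^{1/2}|F|).$$
Therefore
$$(x^{-1/2}e)'\ge-C|k|x^{-3/2}(x^{-1/2}e)-Cq^{1/2}|F|.$$
Since $\int_r^\infty|k|x^{-3/2}dx\lesssim1$, Gronwall's inequality gives
$$r^{-1/2}q(r)\lesssim y^{-1/2}q(y)+\int_r^yq^{1/2}|F|\qquad(y\ge r).$$

Now use (9) with $w=x\zeta^2$, where $\zeta=1$ on $[r,2/\eta]$, $\operatorname{supp}\zeta\subset[r/2,4/\eta]$ and $|\zeta'|\lesssim1/x$. As $\|F\|\le\eta\|u\|$, it gives $\int_r^{2/\eta}q\lesssim\|u\|^2$. Averaging the last display over $y\in[1/\eta,2/\eta]$ proves (11).

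By Bessel's inequality, the sum of $q(r)$ over any orthonormal family in this spectral subspace is also $O(\eta r^{1/2})$.

*Step 3. For the same $r$ and $\eta$ we show that*
$$\mathcal M:=\|1_{(0,r)}1(|\mathfrak h_k|\le\eta)\|_2^2\lesssim\eta r^{3/2}.\tag{12}$$

By (8), $\mathcal M$ is finite. Let $|E|\le\eta$, $U=E+1/x$ and $\tilde F=(\mathfrak h_k-E)u$. Then (7) holds with $\kappa^2/x,\ f/x,\ F$ replaced by $\kappa^2U,\ Uf,\ \tilde F$. Set
$$\tilde e=xUf^2+x(2+\kappa^2U)g^2-2kfg-\frac{x}{8r}fg .$$
On $(0,r)$, up to terms bounded by $C_{k,r,\kappa}|u||\tilde F|$,
$$\tilde e'=Ef^2+(2+\kappa^2E)g^2+\frac{xUf^2-fg-x(2+\kappa^2U)g^2}{8r}\ge\frac{|u|^2}{20r}.$$
Also $\tilde e(0)=0$ and $|\tilde e(r)|\lesssim q(r)$. Hence
$$\|1_{(0,r)}u\|^2\le Crq(r)+C'_{k,r,\kappa}\|1_{(0,r)}(\mathfrak h_k-E)u\|^2.$$

Split $[-\eta,\eta]$ into intervals $I$ of length at most $\tau$, and choose $E\in I$ for each. Sum the last inequality over orthonormal bases of the spaces $\operatorname{Ran}1_I(\mathfrak h_k)$. Since
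$$\|1_{(0,r)}1_I(\mathfrak h_k)(\mathfrak h_k-E)\|_2\le\tau\|1_{(0,r)}1_I(\mathfrak h_k)\|_2,$$
Step 2 gives $\mathcal M\le C\eta r^{3/2}+C'_{k,r,\kappa}\tau^2\mathcal M$. Let $\tau\to0$.

*Step 4. Summation.* Let $r$ run through $2^lC_0k^2$, $l\ge0$, and put $\Pi_r=1(|\mathfrak h_k|\le1/(100r))$. Then
$$(x+k^2)^{-2}\lesssim\sum_rr^{-2}1_{(0,r)},\qquad\sum_rr^{-2}(1-\Pi_r)\lesssim\mathfrak h_k^2 .$$
By (12) and the layer cake formula, $\|1_{(0,r)}\Pi_r(\mathfrak h_k+i\varepsilon)^{-1}\|_2^2\lesssim r^{3/2}/\varepsilon$. If $T_k$ is the component of $T$ in one copy of channel $k$, we conclude that
$$\|(x+k^2)^{-1}T_k\|_2^2\lesssim\|\mathfrak h_kT_k\|_2^2+(\varepsilon|k|)^{-1}\|(\mathfrak h+i\varepsilon)T\|^2.$$
Use this in (10) when $k^2\le R$. When $k^2>R$, use $(x+k^2)^{-1}\le R^{-1}$. Summing with multiplicity $2|k|$ finishes the proof. ∎

We return to the notation of Section 2 and put $\|T\|_{m,\varepsilon}=\|(V_m+\varepsilon)^{1/2}\Xi T\|_2$.

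**Corollary 5.** *Let $0<\varepsilon\lesssim h^{-2}$, $0<\delta\lesssim1$ and $m\ge1$.*

*(a) If $T$ has finite rank, $\|(H_m+i\varepsilon)T\|\lesssim\varepsilon$ and $\|(H_m+i\varepsilon)T\|_2^2\lesssim\delta\varepsilon^2n_\varepsilon$, then*
$$\|T\|_{m,\varepsilon}^2\lesssim\delta^{1/5}\varepsilon^2n_\varepsilon.$$

*(b) Let $\varepsilon\ge1$. For any $O(\delta n_\varepsilon)$ orthonormal eigenfunctions of $H$ with $|\lambda_j|\lesssim\varepsilon$,*
$$\sum_j\langle\xi_j,(V_{\rm nuc}+\varepsilon)\xi_j\rangle\lesssim\delta^{1/5}\varepsilon^2n_\varepsilon .$$

*Proof.* (a) After dilation by $h^2/z_m$, Proposition 4 reads
$$\|V_m^{1/2}\Xi T\|_2^2\lesssim\|H_mT\|_2^2+R^{-2}\|T\|_2^2+h^{-3}R^{1/2}\varepsilon^{-1}\|(H_m+i\varepsilon)T\|^2.$$
Take $R=\delta^{2/5}/\varepsilon$. This also controls the weight $\varepsilon$ on $|x-y_m|\le2/\varepsilon$. Outside that ball, (4) with a cutoff at scale $1/\varepsilon$ gives $\varepsilon\|\zeta\xi\|^2\lesssim\|(H_m+i\varepsilon)\psi\|^2$.

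(b) Let $\Pi$ project onto these eigenfunctions. By (5), part (a) applies to $T=J_m\Pi$. Moreover $\Xi J_m\psi=\theta_m\xi+\Theta\varphi/2$, where $\Theta=O(h)$ is supported away from the nuclei. Finally, $\|\theta_0\xi_j\|^2\lesssim\varepsilon$ by (4). ∎

## 4. The one-particle shift

Put $t=c^{-2}\in(0,t_0]$, where $t_0=\kappa^2h^2$. Define
$$a_j=\langle\xi_j,(V+\lambda_j)\xi_j\rangle,$$
with $a_j=0$ if $\lambda_j=0$. Let $\lambda_j^m,a_j^m$ be the same quantities for $H_m$, $m\ge1$.

**Lemma 6.** *We have $\lambda_j(H)-\lambda_j(S)=-\int_0^{c^{-2}}a_j\,dt$. For any $N\lesssim h^{-3}$,*
$$\sum_{j\le N}|\lambda_j(H)-\lambda_j(S)|\lesssim h^{-2}.\tag{13}$$
*Moreover*
$$\int_0^{t_0}\sum_ja_j^m\,dt=h^{-2}z_m^2s(\kappa z_m),\qquad \sum_{|\lambda_j^m|\le\eta}|a_j^m|\lesssim\eta^{1/2}h^{-3}.$$

*Proof.* Group the eigenvalues dyadically. Lemma 3 and Corollary 5(b) give $\sum_{j\le N}|a_j|\lesssim h^{-4}$, because $\varepsilon^2n_\varepsilon=h^{-3}\varepsilon^{1/2}$ and $\varepsilon\lesssim h^{-2}$. In the same way, (F2) and Corollary 5(a) give the last assertion.

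Since $\mathcal D(|H|^{1/2})=H^{1/2}$, the map $H-i:H^{1/2}\to H^{-1/2}$ is invertible. It is a polynomial in $c$, so its inverse is analytic in $c$. Thus $\lambda_j$ is continuous, and piecewise analytic where it is negative. There, away from crossings,
$$c\,\partial_c\lambda_j=2\operatorname{Re}\langle\chi_j,c\,\sigma\cdot p\,\varphi_j\rangle-4c^2\|\chi_j\|^2=2\langle\chi_j,(V+\lambda_j)\chi_j\rangle .$$
This says $\partial_t\lambda_j=-a_j$. The derivative is bounded at fixed $h$, so $\lambda_j$ is Lipschitz in $t$. By (F2) and Lemma 3, $\lambda_j(H)\to\lambda_j(S)$ as $t\to0$. Integration in $t$ proves the remaining claims. ∎

For the rest of this section, suppose that $W\to W_\infty$ uniformly as $h\to0$. Put $V_\infty=V_{\rm nuc}-W_\infty$ and $S_\infty=p^2/2-V_\infty$. Define
$$\mathcal N(E)=\frac1{3\pi^2}\int\big(2(V_\infty+E)\big)_+^{3/2},\qquad G_F(v)=\frac1{\sqrt2\,\pi^2}\int F(E)(v+E)_+^{5/2}\,dE .$$

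**Lemma 7 (bounded energies).** *Let $E<0$, and let $f,F\in C_c^\infty((-\infty,0))$ be real. Then:*

*(a) $h^3\#\{j:\lambda_j<E\}\to\mathcal N(E)$;*

*(b) $\|f(H)-\iota f(S_\infty)\iota^*\|_1=o(h^{-3})$;*

*(c) $h^3\sum_jF(\lambda_j)a_j\to\int G_F(V_\infty)\,dx$.*

*The same statements hold for $H_m$, with $V_m$ in place of $V_\infty$.*

*Proof.* The operator $H_m$ is the case of one nucleus and $W=0$, so we treat $H$. Part (a) follows from (13), (F4) and the continuity of $\mathcal N$. It implies
$$\operatorname{Tr}f(H)^2=\operatorname{Tr}f(S_\infty)^2+o(h^{-3}).$$

(b) Let $0\le\zeta\le1$ be smooth, zero near the nuclei, and one outside the balls $B(y_m,r)$. Let $S_\infty\phi=E\phi$ with $\|\phi\|=1$ and $E\in\operatorname{supp}f$. For fixed $r$, the function $u=\zeta\phi$ satisfies $\|pu\|=O(1)$ and $\|(S-E)u\|=o(1)$. Lifting it to a Dirac spinor gives
$$(H-E)\Big(u,\frac{\sigma\cdot p\,u}{2c}\Big)=\Big((S-E)u,\ -\frac{(V+E)\,\sigma\cdot p\,u}{2c}\Big)=o(1).$$
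So $\|(f(H)-f(E))\iota\zeta\phi\|=o(1)$, uniformly in $\phi$.

By (F4), $\limsup h^3\sum_\phi\|(1-\zeta)\phi\|^2$ tends to zero with $r$. Therefore
$$\operatorname{Tr}f(H)\,\iota f(S_\infty)\iota^*=\operatorname{Tr}f(S_\infty)^2+o(h^{-3}).$$
The difference in (b) thus has squared Hilbert–Schmidt norm $o(h^{-3})$. Its rank is $O(h^{-3})$, and (b) follows.

(c) Choose $f$ with $|F|\le f^2$. Let $\theta=1$ on $B(y_m,r)$, with support in $B(y_m,2r)$, and put $T=J_\theta f(H)$. By (5),
$$(H_m+i)T=\theta(H+i+V-V_m)f(H)+O_r(h),$$
and the error has rank $O(h^{-3})$. By (b) and (F4), Corollary 5(a) applies for small $h$, with $\varepsilon=1$ and with $\delta\to0$ as $r\to0$. So the contribution of the balls $B(y_m,r)$ to (c) is arbitrarily small.

Away from the nuclei, $\xi_j=O(1)$ and $\chi_j=O(h)$ in $L^2$, by (4). Apply (3) with a smooth uniform approximation of $b=\zeta(V_\infty+\lambda_j)$. It gives, uniformly for $\lambda_j\in\operatorname{supp}F$,
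$$\int\zeta(V+\lambda_j)|\xi_j|^2=\tfrac12\int\zeta(V_\infty+\lambda_j)^2|\psi_j|^2+o(1).$$
Multiply by $h^3F(\lambda_j)$, expand the square and sum over $j$. By (b) and (F4), the limit is $\int\zeta\,G_F(V_\infty)$. Let $r\to0$. ∎

Fix a real $f_1\in C_c^\infty$ supported in $[-4,-1]$, with $\sum_{l\in\mathbb Z}f_1(2^{-l}E)^2=1$ for $E<0$. For dyadic $L$ put $F_L(E)=\sum_{2^l\ge L}f_1(2^{-l}E)^2$. Then $F_L=0$ above $-L$ and $F_L=1$ below $-2L$.

**Lemma 8 (deep energies).** *For large $L$,*
$$\Big|\sum_jF_L(\lambda_j)a_j-\sum_{m\ge1}\sum_jF_L(\lambda_j^m)a_j^m\Big|\lesssim h^{-3}L^{-1/2}.$$

*Proof.* Fix a dyadic $\varepsilon$ with $L\le\varepsilon\lesssim h^{-2}$; larger $\varepsilon$ do not contribute. Let $f$ be $f_1(E/\varepsilon)$ times a smooth cutoff in $E/c^2$ that is one above $-c^2$ and zero below $-\frac54c^2$. We show that the terms with weight $f^2$ differ by $O(\varepsilon n_\varepsilon)=O(h^{-3}\varepsilon^{-1/2})$. Summing over $\varepsilon$ then proves the lemma.

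Put $g=(E+i\varepsilon)f/\varepsilon$ and $T=J_mf(H)-f(H_m)$. Then
$$(H_m+i\varepsilon)T=\varepsilon\big(J_mg(H)-g(H_m)J_m\big)+(H_mJ_m-J_mH)f(H)+\varepsilon g(H_m)(J_m-1).$$
The first two terms are $O(1)$ by (6) and (5). For the third, apply (6) with $\theta=1-\theta_m$, $H'=H_m$ and $H''=H_0$. Since $\bar g(H_0)=0$, we get $\|(1-\theta_m)\bar g(H_m)\|\lesssim1/\varepsilon$. Thus the third term is also $O(1)$.

As $\operatorname{rank}T\lesssim n_\varepsilon$, Corollary 5(a) applies to $\varepsilon T$. It also applies to $f(H_m)$. Replacing $J_m$ by $\theta_m$ costs $O(h\varepsilon^{1/2}n_\varepsilon^{1/2})$. We obtain
$$\|\theta_mf(H)-f(H_m)\|_{m,\varepsilon}\lesssim n_\varepsilon^{1/2},\qquad\|f(H_m)\|_{m,\varepsilon}\lesssim\varepsilon n_\varepsilon^{1/2}.\tag{14}$$
The same bounds hold for $f^\sharp=(|E|/\varepsilon)^{1/2}f$.

The function $V-\sum\theta_m^2V_m$ is bounded, and $\|\Xi f(H)\|_2^2\lesssim\varepsilon n_\varepsilon$ by Corollary 5(b). Hence
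$$\sum_jf(\lambda_j)^2a_j=\sum_{m=0}^M\Big(\|V_m^{1/2}\Xi\theta_mf(H)\|_2^2-\varepsilon\|\Xi\theta_mf^\sharp(H)\|_2^2\Big)+O(\varepsilon n_\varepsilon).$$
By (14), the term with index $m\ge1$ equals $\sum_jf(\lambda_j^m)^2a_j^m+O(\varepsilon n_\varepsilon)$.

For $m=0$, the bound $\|(H_0-\lambda_j)J_0\psi_j\|\lesssim1$ gives $\|\theta_0\psi_j\|\lesssim1/\varepsilon$. Then $\|\theta_0\xi_j\|\lesssim1$ by (4), so this term is $O(\varepsilon n_\varepsilon)$. ∎

**Proposition 9.** *If $c=c_0$ and $W\to W_{\rm TF}$ uniformly, then*
$$\Sigma_N(H)-\Sigma_N(S)=\Delta_*+o(h^{-1}).$$

*Proof.* By Lemma 6, it suffices to show that, uniformly in $t\le t_0$,
$$h^3\Big(\sum_{j\le N}a_j-\sum_{m\ge1}\sum_ja_j^m\Big)\to-\mathcal R.\tag{15}$$

The function $\mathcal N$ is continuous and strictly increasing on $(-\infty,-\mu]$, and $\mathcal N(-\mu)=\nu$. Fix $\eta>0$. By Lemma 7(a), for small $h$ all eigenvalues below $-\mu-\eta$ are among the first $N$. At most $\delta(\eta)h^{-3}$ of the first $N$ lie above $-\mu-2\eta$, where $\delta(\eta)\to0$ as $\eta\to0$. By Corollary 5(b), these contribute $O(\delta(\eta)^{1/5})$ to (15).

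We may therefore use a smooth cutoff between these two energies, apply Lemma 7(c), and let $\eta\to0$. This gives
$$h^3\sum_{j\le N}(1-F_L)(\lambda_j)\,a_j\to\int G_{(1-F_L)1_{(-\infty,-\mu)}}(V_{\rm TF}).$$
The analogous limit for all eigenvalues of $H_m$ holds with $V_m$ and $\mu=0$. Here the last bound in Lemma 6 controls the eigenvalues near zero.

The function $G_{F_L}$ vanishes for $v\le L$ and satisfies $|G_{F_L}'(v)|\lesssim v_+^{5/2}$. Since $V_{\rm TF}-V_m$ is bounded near $y_m$,
$$\int\Big|G_{F_L}(V_{\rm TF})-\sum_mG_{F_L}(V_m)\Big|\lesssim L^{-1/2}.$$
Finally, $G_{1_{(-\infty,-\mu)}}(v)=\frac{\sqrt2}{7\pi^2}(v-\mu)_+^{7/2}$. Together with Lemma 8, these facts prove (15) up to $O(L^{-1/2})$. Let $L\to\infty$. ∎

## 5. Mean-field energies

From now on $c=c_0$ and $\Lambda=\Lambda_A$. In our units, $\|A\|\lesssim1$ and $\|[A,\Lambda_0]\|\to0$.

By Lemma 3, bounded perturbations leave a gap of width $\asymp c^2$ around $-c^2$. Relatively compact ones move each $\lambda_j$ by at most their norm. Hence the min-max values of $\Lambda H^{\rm nuc}\Lambda$ on $\operatorname{Ran}\Lambda$ are at least $-C(1+h^{-2}j^{-2/3})$. Also $|H^{\rm nuc}|+1\asymp|H^{\rm nuc}+A|+1$, by operator monotonicity of the square root. Therefore
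$$\operatorname{Tr}|H^{\rm nuc}|\gamma\lesssim\operatorname{Tr}H^{\rm nuc}\gamma+Ch^{-3}\qquad\text{if }0\le\gamma\le\Lambda,\ \operatorname{Tr}\gamma\le N.\tag{16}$$

### Removing the projection

Put
$$\mathcal O=\Lambda(W-A)\Lambda^\perp+\Lambda^\perp(W-A)\Lambda,\qquad H^\flat=H-\mathcal O.$$
Then $H^\flat$ commutes with $\Lambda$. The sum $\Sigma_N(H^\flat)$ is the infimum of $\operatorname{Tr}H\gamma$ over the $\gamma$ in (16). Define
$$\Delta(W)=\Sigma_N(H^\flat)-\Sigma_N(S).$$

**Lemma 10.** *If $\|W\|_\infty\lesssim1$, then $\Delta(W)=O(h^{-2})$. If $W\to W_{\rm TF}$ uniformly, then $\|\mathcal O\|\to0$ and $\Delta(W)=\Delta_*+o(h^{-1})$.*

*Proof.* Let $\psi$ be a normalized eigenfunction of $H^\flat+\tau\mathcal O$, $0\le\tau\le1$, with eigenvalue $\lambda>-c^2$. Then $(H^\flat-\lambda)\Lambda^\perp\psi=-\tau\mathcal O\Lambda\psi$, so $\|\Lambda^\perp\psi\|\lesssim h^2\|\mathcal O\|$. Hence
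$$|\partial_\tau\lambda|=|\langle\psi,\mathcal O\psi\rangle|\lesssim h^2\|\mathcal O\|^2,\qquad |\Sigma_N(H^\flat)-\Sigma_N(H)|\lesssim h^{-1}\|\mathcal O\|^2.$$
With (13), this proves the first claim.

The formula $\operatorname{sgn}B=\pi^{-1}\,\mathrm{p.v.}\!\int(B+iy)^{-1}dy$ gives $\|\Lambda-\Lambda_0\|\lesssim h^2$. It also gives $\|[\Lambda_0,b]\|\lesssim h^2\|\nabla b\|_\infty$ for Lipschitz $b$. Approximating $W_{\rm TF}$ uniformly by such $b$, we find $\|\mathcal O\|=\|[\Lambda,W-A]\|\to0$. Now use Proposition 9. ∎

We will use the splitting $|x|^{-1}=Y_a+w_a$, where $Y_a=e^{-|x|/a}/|x|$. With $D(\varrho)=\frac12\iint\varrho(x)\varrho(y)|x-y|^{-1}dx\,dy$, the Hölder and Schwarz inequalities give
$$\|\varrho*Y_a\|_\infty\lesssim a^{1/5}\|\varrho\|_{5/3},\qquad\|\varrho*w_a\|_\infty\lesssim a^{-1/2}D(\varrho)^{1/2}.\tag{17}$$

This splitting also verifies the examples of admissible $A$ in Section 1. Their rescaled densities $\varrho$ are bounded in $L^1\cap L^{5/3}$. So $\varrho*Y_a$ is uniformly small for small $a$, and $\varrho*w_a$ is uniformly Lipschitz for fixed $a$. The exchange operator is Hilbert–Schmidt. Its rescaled norm is at most $\|\varrho*Y_a\|_\infty+h^3/a$, because $w_a$ is positive definite.

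### Density bounds

Write $\varrho_\gamma=h^3\rho_\gamma$. Call a family $\gamma$ *tame* if $\varrho_\gamma\le\varrho_1+\varrho_2$ with $\varrho_i\ge0$, $\|\varrho_1\|_{3/2}\lesssim1$ and $\|\varrho_2\|_{4/3}\to0$.

**Lemma 11.** *Let $\gamma=\sum\gamma_j|u_j\rangle\langle u_j|$, with $u_j$ orthonormal, $0\le\gamma_j\le1$ and $\operatorname{Tr}\gamma\lesssim h^{-3}$.*

*(a) Put*
$$K_2=h^5\sum\gamma_j\|H^{\rm nuc}u_j\|^2,\qquad K=1+K_2+h^3\sum\gamma_j\|H^{\rm nuc}u_j\|.$$
*Then $\varrho_\gamma\le2\varrho_{\rm out}+2\varrho_{\rm in}$, where $0\le\varrho_{\rm out},\varrho_{\rm in}\le\varrho_\gamma$ and*
$$\int\varrho_{\rm out}^{5/3}+h^{-1}\int\varrho_{\rm in}^{4/3}\lesssim K,\qquad\|\varrho_{\rm in}*|x|^{-1}\|_\infty\lesssim h^{1/4}K^{3/4}+K_2 .$$

*(b) If $\operatorname{Tr}|H^{\rm nuc}|\gamma\lesssim h^{-3}$, then $\gamma$ is tame.*

*Proof.* (a) Let $\Omega=\bigcup_m B(y_m,2h^2)$. Choose $0\le\zeta\le1$ vanishing within distance $h^2$ of the nuclei, equal to one off $\Omega$, and with $|\nabla\zeta|\lesssim h^{-2}$. Put
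$$\varrho_{\rm out}=\zeta^2\varrho_\gamma,\qquad\varrho_{\rm in}=(1-\zeta)^2\varrho_\gamma,\qquad\tilde V=\min(V_{\rm nuc},h^{-2}).$$
By (4) and (2), for normalized $u$,
$$\|p\zeta u\|^2\lesssim\langle u,\tilde Vu\rangle+\|H^{\rm nuc}u\|+h^2\|H^{\rm nuc}u\|^2,$$
$$\||\nabla|^{1/2}(1-\zeta)u\|^2\lesssim h^{-2}\|1_\Omega u\|^2+h^2\|H^{\rm nuc}u\|^2.\tag{18}$$
Let $I=\int\varrho_{\rm out}^{5/3}+h^{-1}\int\varrho_{\rm in}^{4/3}$. Then (F5) gives $I\lesssim K+\int\tilde V\varrho_\gamma$. Since $|\Omega|\lesssim h^6$ and $V_{\rm nuc}\in L^{5/2}+L^\infty$, Hölder's inequality gives
$$\int\tilde V\varrho_\gamma\lesssim1+I^{3/5}+h^{1/4}I^{3/4},\qquad h^{-2}\int_\Omega\varrho_\gamma\lesssim h^{2/5}I^{3/5}+h^{1/4}I^{3/4}.$$
Thus $I\lesssim K$. Kato's inequality and (18) give the bound on the potential.

(b) Let $\Pi_l$ be the spectral projections of $|H^{\rm nuc}|+1$ onto $[2^l,2^{l+1})$, for $1\le2^l\le h^{-2}$. Let $\Pi_\infty$ be the remaining projection. Pointwise,
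$$\varrho_\gamma^{1/2}\le\sum_{l\le\infty}\varrho_{\Pi_l\gamma\Pi_l}^{1/2}.$$
For finite $l$, part (a) applies with $K\lesssim1$, and $\int\varrho_{\Pi_l\gamma\Pi_l}\lesssim2^{-l}$. By interpolation, the outer part has $L^{3/2}$ norm $O(2^{-l/6})$. The inner part has $L^{4/3}$ norm $O(h^{3/4})$. By (2) and (F5), so does $\varrho_{\Pi_\infty\gamma\Pi_\infty}$. There are $O(|\log h|)$ terms, and the triangle inequality proves (b). ∎

### Comparison of reduced Hartree–Fock energies

Let
$$\mathcal E_D(\gamma)=\operatorname{Tr}H^{\rm nuc}\gamma+h^{-3}D(\varrho_\gamma),\qquad0\le\gamma\le\Lambda,\quad\operatorname{Tr}\gamma\le N,$$
on operators with $\operatorname{Tr}|\nabla|\gamma<\infty$. Define $\mathcal E_S$ in the same way with $p^2/2-V_{\rm nuc}$ and $0\le\gamma\le1$. Let $e_D,e_S\le0$ be the infima.

Minimizers $\gamma_D,\gamma_S$ exist by weak-$*$ compactness. Indeed, the negative parts of the one-particle operators (on $\operatorname{Ran}\Lambda$ in the Dirac case) are compact, and the other terms are lower semicontinuous. Write $\varrho_D,\varrho_S$ for the rescaled densities and $W_D,W_S$ for their Coulomb potentials. These potentials lie in $C_0$ by Kato's inequality.

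For any density $\varrho$ with $D(\varrho)<\infty$,
$$\mathcal E_D(\gamma)=\operatorname{Tr}(H^{\rm nuc}+\varrho*|x|^{-1})\gamma-h^{-3}D(\varrho)+h^{-3}D(\varrho_\gamma-\varrho),\tag{19}$$
and likewise for $\mathcal E_S$. Each minimizer also minimizes the linear functional with its own potential. Using in (19) the density of the other model therefore gives
$$\Delta(W_S)+h^{-3}D(\varrho_D-\varrho_S)\le e_D-e_S\le\Delta(W_D).\tag{20}$$

**Proposition 12.** *Both $W_S$ and $W_D$ converge uniformly to $W_{\rm TF}$. Consequently $e_D-e_S=\Delta_*+o(h^{-1})$.*

*Proof.* By (F5), $\varrho_S$ is bounded in $L^{5/3}$. Lieb's coherent state bound [L1, §V] gives $h^3e_S\le e_{\rm TF}+o(1)$. On the other hand, (19) with $\varrho=\varrho_{\rm TF}$ and (F4) give
$$h^3e_S\ge e_{\rm TF}+D(\varrho_S-\varrho_{\rm TF})+o(1).$$
So $D(\varrho_S-\varrho_{\rm TF})\to0$, and $W_S\to W_{\rm TF}$ by (17).

We next bound $w=\|W_D\|_\infty$. Write $\gamma_D=\sum\gamma_j|u_j\rangle\langle u_j|$, where $\Lambda(H^{\rm nuc}+W_D)u_j=E_ju_j$ and $E_j\le0$. Since $W_D\ge0$, the bound on min-max values before (16) gives
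$$\sum\gamma_j|E_j|\lesssim h^{-3},\qquad\sum\gamma_jE_j^2\lesssim h^{-4}.$$
By (16), $D(\varrho_D)\lesssim1$. Hence $\sum\gamma_j\|W_Du_j\|^2\le2wh^{-3}D(\varrho_D)\lesssim wh^{-3}$. Since $\Lambda$ commutes with $H^{\rm nuc}+A$,
$$\|H^{\rm nuc}u_j\|\le|E_j|+\|W_Du_j\|+2\|A\|.$$
Lemma 11(a) thus applies with $K\lesssim1+w$ and $K_2\lesssim h+h^2w$. It gives $w\lesssim(1+w)^{3/4}+h^2w$, so $w\lesssim1$.

It follows that $\|\varrho_{\rm out}\|_{5/3}\lesssim1$ and $\|\varrho_{\rm in}*|x|^{-1}\|_\infty\to0$. By (20) and Lemma 10, $D(\varrho_D-\varrho_S)=O(h)$. Now (17) gives $W_D\to W_{\rm TF}$. The last claim follows from (20) and Lemma 10. ∎

## 6. Exchange, and the proof of the Main Theorem

It remains to show that the two models have the same exchange energy up to $o(h^{-1})$. Let
$$P=1(p^2/2-V_{\rm TF}<-\mu),$$
identified with $\iota P\iota^*$ in the Dirac case. By (F4) and (F5), $h^3\operatorname{Tr}P\to\nu$ and $\|\varrho_P\|_{5/3}\lesssim1$. Put
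$$\operatorname{Ex}(\gamma)=\tfrac12\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,$$
where $|\cdot|$ in the numerator is the Hilbert–Schmidt norm in the spinor indices.

The next lemma is a variant of the correlation estimates of Bach [B] and Graf and Solovej [GS]. We prove it because Dirac densities need not lie in $L^{5/3}$.

**Lemma 13.** *Suppose $0\le\gamma\le1$ and $\|\gamma-P\|_1=o(h^{-3})$. Then*
$$\operatorname{Ex}(\gamma)\ge\operatorname{Ex}(P)-o(h^{-4}).$$
*If moreover $\gamma$ is tame and is the one-particle density matrix of a fermionic state $\Psi$, then*
$$\Big\langle\Psi,\sum_{i<j}|x_i-x_j|^{-1}\Psi\Big\rangle\ge D(\rho_\gamma)-\operatorname{Ex}(P)-o(h^{-4}).$$

*Proof.* Let $X$ be the indicator of $B(y,r)$, and put $d\omega=\pi^{-1}r^{-5}dr\,dy$. The Fefferman–de la Llave formula [FL] reads $|x-x'|^{-1}=\int X(x)X(x')\,d\omega$. Put
$$m_\gamma=\operatorname{Tr}X\gamma,\qquad q_\gamma=\operatorname{Tr}X\gamma X\gamma,\qquad q_\Psi=m_\gamma-\mathcal V,$$
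where $\mathcal V$ is the variance of $N_X=\sum_jX(x_j)$ in $\Psi$. Then $\operatorname{Ex}(\gamma)=\frac12\int q_\gamma\,d\omega$, and the repulsion in $\Psi$ equals $D(\rho_\gamma)-\frac12\int q_\Psi\,d\omega$. Both $q_\gamma$ and $q_\Psi$ are at most $\min(m_\gamma,m_\gamma^2)$.

*Large and small balls.* Fix $0<a<1$. For tame $\gamma$ with trace $O(h^{-3})$, and in particular for $P$,
$$\int_{r\notin[ah,h/a]}\min(m_\gamma,m_\gamma^2)\,d\omega\lesssim(a^{1/2}+o(1))h^{-4}.\tag{21}$$
For $r>h/a$ this follows by integrating $m_\gamma$. For $r<ah$, treat $\varrho_1$ and $\varrho_2$ separately. For $\varrho_1$, use $\min(m,m^2)\le m^{3/2}$ and $\int m^{3/2}dy\lesssim(r/h)^{9/2}$. For $\varrho_2$, use $m\lesssim(r/h)^3\varrho_2^*(y)$, where $\varrho_2^*$ is the maximal function. Its contribution is at most $Ch^{-4}\int(\varrho_2^*)^{4/3}=o(h^{-4})$.

*Intermediate balls.* Put $Q=1-P$, $B=|\gamma-P|$ and
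$$d=\operatorname{Tr}X(B+PBP+QBQ).$$
For $ah\le r\le h/a$ we have $\int d\,dy=o(1)$ and $\|m_P\|_{L^{5/3}(dy)}=O(1)$. Also $|m_\gamma-m_P|\le d$ and $|q_\gamma-q_P|\le2d$. Together with (21) for $P$, this proves the first claim.

Let $b=d\Gamma(PXQ)$ be the second quantization of $PXQ$, and put $v=\operatorname{Tr}PXQX=m_P-q_P$. For an orthonormal basis $e_i$ of $\operatorname{Ran}X$, we can write $b=\sum_i\mathsf a^*(Pe_i)\,\mathsf a(Qe_i)$ with the fermionic creation and annihilation operators. Hence
$$\|b\Psi\|^2\le m_P\operatorname{Tr}XQ\gamma Q\le m_Pd.$$
Next, $[b,b^*]=d\Gamma(PXQXP-QXPXQ)\le v$, so $\|b^*\Psi\|\le v^{1/2}+\|b\Psi\|$. The Schwarz inequality for traces gives
$$\operatorname{Re}\langle\Psi,[b,N_X]\Psi\rangle=v+\operatorname{Re}\operatorname{Tr}(\gamma-P)[PXQ,X]\ge v-d.$$
Subtracting from $N_X$ its mean, we obtain
$$v-d\le\mathcal V^{1/2}\big(v^{1/2}+2(m_Pd)^{1/2}\big).$$
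If $\mathcal V\le v$, this yields $\mathcal V\ge v-2d-4m_Pd^{1/2}$. Otherwise that bound is trivial. Since also $q_\Psi\le m_P+d$,
$$q_\Psi-q_P\le3d+4m_P\min(1,d^{1/2})\le3d+4m_Pd^{2/5}.$$
By Hölder's inequality, the right side integrates to $o(h^{-4})$ over the intermediate balls. Use (21) and let $a\to0$. ∎

**Lemma 14.** *If $0\le\gamma\le\Lambda$, $\operatorname{Tr}\gamma=N$ and $\mathcal E_D(\gamma)\le e_D+O(h^{-1})$, then $\|\gamma-P\|_1=o(h^{-3})$. The analogous statement holds for $\mathcal E_S$.*

*Proof.* Take $W=W_S$. By (19), (20) and Lemma 10, $\operatorname{Tr}H^\flat\gamma\le\Sigma_N(H^\flat)+O(h^{-2})$. With $\lambda_N=\lambda_N(H^\flat)$, it follows that
$$\operatorname{Tr}(\lambda_N-H^\flat)_+(\Lambda-\gamma)\le\operatorname{Tr}H^\flat\gamma-\Sigma_N(H^\flat)\lesssim h^{-2}.$$
Lemma 7(a) and $\|\mathcal O\|\to0$ give $\liminf\lambda_N\ge-\mu$. Hence $\operatorname{Tr}f(H^\flat)(1-\gamma)=o(h^{-3})$ for every $f\in C_c^\infty((-\infty,-\mu))$ with $0\le f\le1$.

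The operator $f(H^\flat)-f(H)$ has norm $o(1)$ and rank $O(h^{-3})$. By Lemma 7(b), we may therefore replace $f(H^\flat)$ by $\iota f(p^2/2-V_{\rm TF})\iota^*$. Let $f$ increase to $1_{(-\infty,-\mu)}$ and use (F4). This gives $\operatorname{Tr}P(1-\gamma)=o(h^{-3})$.

As $\operatorname{Tr}\gamma-\operatorname{Tr}P=o(h^{-3})$, we also have $\operatorname{Tr}Q\gamma=o(h^{-3})$. Finally,
$$\|\gamma-P\|_1\le\operatorname{Tr}P(1-\gamma)+\operatorname{Tr}Q\gamma+2(N\operatorname{Tr}Q\gamma)^{1/2}.$$
For $\mathcal E_S$, use $S$ in place of $H^\flat$. ∎

**Proof of the Main Theorem.** We show that
$$E_A=e_D-h^3\operatorname{Ex}(P)+o(h^{-1}).\tag{22}$$

*Upper bound.* We first find $0\le\gamma\le\Lambda$ with $\operatorname{Tr}\gamma=N$ and $\mathcal E_D(\gamma)\le e_D+1$. Start from $(1-\tau)\gamma_D$. Spread the missing trace evenly over $n$ orthonormal vectors of $\operatorname{Ran}\Lambda$ in the infinite-dimensional spectral subspace $|\Lambda H^{\rm nuc}\Lambda|\le\tau$. By (F5), the added density tends to zero in $L^{4/3}$ as $n\to\infty$. Its mass is bounded, so its Coulomb energy tends to zero too. Taking $\tau$ small and then $n$ large gives the required $\gamma$.

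Lieb's variational principle [L2], applied in $\operatorname{Ran}\Lambda$, states that
$$E_A\le\mathcal E_D(\gamma)-h^3\operatorname{Ex}(\gamma).$$
In particular $E_A\le e_D+1$. Lemmas 14 and 13 give the upper bound in (22).

*Lower bound.* Let $\Psi$ have energy at most $E_A+1$, and let $\gamma$ be its one-particle density matrix. The repulsion is nonnegative, so $\gamma$ is tame by (16) and Lemma 11(b). In particular $\int\varrho_\gamma^{4/3}\lesssim1$.

The Lieb–Oxford inequality [LSe] bounds the repulsion from below by $D(\rho_\gamma)-C\int\rho_\gamma^{4/3}$. Hence $\mathcal E_D(\gamma)\le e_D+O(h^{-1})$. Lemmas 14 and 13 now give the lower bound in (22).

The same argument gives $E_S=e_S-h^3\operatorname{Ex}(P)+o(h^{-1})$, with tameness following directly from (F5). Subtracting and using Proposition 12 proves (1). Multiplication by $Z^{4/3}$ restores atomic units. ∎
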